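\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nil}{\langle\varnothing,\varnothing\rangle}

\title{Optimal Finite Tests for Revealed Invariant Preference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caradonna and Chambers showed that choice data are rationalizable by an invariant preference if and only if no number of rounds of their `collapse' operation produces a contradiction. We prove a local and quantitative form of this theorem. The test can be confined to a \emph{core} of the data, and if the core has $n$ alternatives then $n\log_2 n+2n$ rounds suffice. This is optimal up to a constant factor: some inconsistent data require $\Omega(n\log n)$ rounds and $n^{\Omega(n)}$ collapses. Under Koopmans' stationarity axiom, every finite data set has a finite core. For eventually periodic streams over a fixed finite set of prizes, the worst-case number of rounds is $\Theta(n)$, the worst-case number of collapses is $2^{\Theta(n)}$, and rationalizability is NP-complete. The lower bounds on rounds and collapses are unconditional.
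\end{abstract}

\section{Introduction}

A revealed preference test is most useful when it comes with a point at which the analyst may stop. For rationality alone this is automatic. By \cite{richter1966}, one looks for a cycle among the observed alternatives, and accepts the data if there is none.\medskip

Many models also require preferences to be invariant under a family of transformations of the alternatives. \cite{cc2024} characterize the empirical content of all such axioms. They read an initial collection $\F^0$ of restrictions off the data, and enlarge it in rounds, $\F^0\subseteq\F^1\subseteq\cdots$, by an operation called the collapse. Their main theorem says that the data are rationalizable exactly when the empty restriction never appears. It gives no bound on the number of rounds, the size of the restrictions, or the alternatives they involve. Even for two observations, the test ranges over an infinite set.

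\begin{example}\label{ex:intro}
In each period an agent receives a prize, $0$ or $1$. Write $o=(0,0,\ldots)$ and $e=(1,1,\ldots)$, and let $zx$ denote the stream that pays $z$ today and then follows $x$. We observe
\[
10o\succ^R 01o \qquad\text{and}\qquad 01e\succ^R 10e .
\]
No additively discounted utility generates these choices. Can they come from a preference that is stationary in the sense of \cite{koopmans1960}, so that $x\succeq y$ if and only if $zx\succeq zy$? The observed streams have six distinct tails, which we may rank as
\[
e\;\succ\;0e\;\succ\;10e\;\succ\;1o\;\succ\;01o\;\succ\;o .
\]
This ranking agrees with the data, and with every instance of stationarity that stays among these six streams. We will see that nothing else has to be checked. \hfill$\blacksquare$
\end{example}

We study two questions:
\begin{itemize}
\item[(Q.1)] Which alternatives, and how many rounds, are enough to decide invariant rationalizability?
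\item[(Q.2)] Could a more ingenious sequence of collapses, perhaps using alternatives far from the data, do substantially better?
\end{itemize}

To answer the first, we define a \emph{core}: a set containing the observed alternatives, outside of which the transformations create no further links among its members. We show that the test may be confined to any core, and we bound it in terms of the size $n$ of that core. The answer to the second question is no. The worst-case orders of magnitude are as follows.

\begin{center}
\begin{tabular}{lccc}
\hline
 & Rounds & Collapses & Restriction size\\
\hline
Arbitrary invariance axioms & $\Theta(n\log n)$ & $n^{\Theta(n)}$ & $\Theta(n)$\\
Stationarity (Section \ref{sec:stat}) & $\Theta(n)$ & $2^{\Theta(n)}$ & $\Theta(n)$\\
\hline
\end{tabular}
\end{center}

The upper bounds come from converting a sorting procedure into collapses. Most of the work is in the lower bounds, which must account for comparisons between arbitrary alternatives in an infinite space. We encode an inconsistent system of parity conditions in the data, and construct many invariant relations on the whole space, each of which is intransitive only in a few controlled places. No single intermediate restriction can dispose of many of them.\medskip

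Section \ref{sec:model} sets out the model. Section \ref{sec:stat} treats stationarity, and Section \ref{sec:general} the general case. Section \ref{sec:pred} considers out-of-sample predictions, and Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\subsection{Related Literature}

Our starting point is Theorems 2 and 3 of \cite{cc2024}. We recover both by taking the core to be the whole space, and our proof does not use them. On the computational side, \cite{echenique2014} shows that testing separability on demand data is NP-complete.\medskip

The closest precedent for the reduction to a core is in the theory of ordered groups. Whether finitely many elements of a free group can all be positive in a right order is decided by ordering finitely many words; see \cite{hm1979}, \cite{cs2009}, \cite{gm2016} and \cite{cm2019}. Our Lemma \ref{lem:extend} adapts the interpolation argument of that literature. The use of weighted search to sort within a small family of orders goes back to \cite{fredman1976}. Our count of stationary orders is in the spirit of the succinct encodings used by \cite{gt2019} for Wheeler graphs, whose recognition they show to be NP-complete.\medskip

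The lower bounds use methods from proof complexity: the bottleneck counting of \cite{haken1985}, Tseitin's parity formulas on expanders (\citealt{urquhart1987}), and the length--width inequality of \cite{bsw2001}. They also use the monotone expanders of \cite{by2013}. Known bounds for resolution do not apply directly, because the collapse has infinitely many comparisons and initial restrictions at its disposal. Moreover, a direct encoding of a formula with $O(n)$ variables cannot give the order $n^{\Omega(n)}$.

\section{The Model}\label{sec:model}

Let $X$ be a set of alternatives, and $\M$ a family of transformations $\omega:D_\omega\to X$, with $D_\omega\subseteq X$, that contains the identity and is closed under composition. A transformation is {\bf total} if $D_\omega=X$. A relation $\succeq$, with asymmetric part $\succ$, is {\bf invariant} if
\[
x\succeq y\iff \omega(x)\succeq\omega(y)\qquad\text{for all }\omega\in\M\text{ and }x,y\in D_\omega .
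\]
A {\bf preference} is a complete and transitive relation.\medskip

The {\bf data} are relations $\succ^R\;\subseteq\;\succsim^R$ on $X$, with $\succsim^R$ reflexive. An {\bf observation} is a pair in $\succ^R$ or a pair of distinct alternatives in $\succsim^R$. The data are finite if there are finitely many observations. A relation $\succeq$ {\bf agrees} with the data if $\succsim^R\;\subseteq\;\succeq$ and $\succ^R\;\subseteq\;\succ$. The data are {\bf rationalizable} if some invariant preference agrees with them. Logarithms are to base two unless another base is shown.

\subsection{Broken Cycles \& Collapses}

We recall the test of \cite{cc2024}. A {\bf restriction} is a pair $Q=\langle W,S\rangle$ of finite sets $S\subseteq W\subseteq X\times X$. A relation {\bf realizes} $Q$ if $W\subseteq\;\succeq$ and $S\subseteq\;\succ$.\medskip

A {\bf broken cycle} is a finite closed walk in $X$ in which each step is either a pair in $\succsim^R$ or a \emph{gap} $(\omega(x),\omega(y))$ with $\omega\in\M$, and which has at least one gap.\footnote{The original definition also asks that $x$ and $y$ be unrelated by the data. The original proofs do not impose this, and it has to be dropped, as otherwise complete but cyclic data would have no broken cycles. Dropping it only enlarges $\F^0$, so our lower bounds hold under either reading.} Let $W$ collect the pairs $(x,y)$ behind its gaps. For $S\subseteq W$, the restriction $\langle W,S\rangle$ is a {\bf forbidden subrelation} if $S\ne\varnothing$ or one of the data steps lies in $\succ^R$. Let $\F^0$ be the set of forbidden subrelations.\medskip

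If $(\omega(x),\omega(y))\in W_1\setminus S_1$ and $(\omega'(y),\omega'(x))\in W_2$, then $\langle W_1,S_1\rangle$ and $\langle W_2,S_2\rangle$ have the {\bf collapse} $\langle W,S\rangle$, where
\begin{align*}
W&=\big(W_1\setminus\{(\omega(x),\omega(y))\}\big)\cup\big(W_2\setminus\{(\omega'(y),\omega'(x))\}\big),\\
S&=S_1\cup\big(S_2\setminus\{(\omega'(y),\omega'(x))\}\big).
\end{align*}
The set $\F^{d+1}$ consists of $\F^d$ and all collapses of its members. The theorem of Caradonna and Chambers is that the data are rationalizable if and only if they are {\bf strongly acyclic}, meaning that $\nil\notin\F^d$ for every $d$.

\subsection{Refutations}

A {\bf refutation} is a finite list of restrictions ending in $\nil$, each of which is a forbidden subrelation or a collapse of two earlier entries. Its {\bf length} is the number of entries, its {\bf width} is the largest $|W|$ among them, and its {\bf depth} is the largest number of collapses in a chain, each feeding into the next. It is {\bf inside} $Y\subseteq X$ if its broken cycles and collapses mention only alternatives in $Y$.\medskip

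Thus $\nil\in\F^d$ exactly when there is a refutation of depth at most $d$. After unused entries are discarded, such a refutation has length less than $2^{d+1}$. It also has width at most $d$, since a collapse removes only one pair from each parent. Lower bounds on length or width therefore give lower bounds on the number of rounds.

\section{Bounding the Test: The Case of Stationarity}\label{sec:stat}

Let $X=Z^{\mathbb N}$, and let $\M$ be generated by the maps $x\mapsto zx$ for $z\in Z$. The {\bf tails} of a stream are obtained by deleting zero or more initial periods. An eventually periodic stream, such as a finite plan followed by a constant status quo, has finitely many tails.

\begin{theorem}\label{thm:stat}
There are absolute constants $c_0,c_1>0$ such that the following hold for every finite set $Z$ of $q\ge2$ prizes. Consider finite data on eventually periodic streams, and let $n$ be the number of distinct tails of the observed streams.
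\begin{itemize}
\item[(i)] The data are rationalizable if and only if $\nil\notin\F^d$ for $d=\lfloor c_1n\log q\rfloor$.
\item[(ii)] For arbitrarily large $n$ there are non-rationalizable data, involving only two prizes, for which every refutation has length at least $2^{c_0n}$, and has depth and width at least $c_0n$.
\item[(iii)] If each stream is given by an initial segment and a repeating block, then deciding rationalizability is NP-complete.
\end{itemize}
\end{theorem}

Part (ii) allows refutations to use any streams whatever. In particular, no fixed number of rounds and no fixed size of restriction characterizes stationarity.

\section{The General Case}\label{sec:general}

\subsection{Cores}

Fix a set $\Sigma$ of generators of $\M$. Form a graph on $X$ with one edge joining $x$ to $\sigma(x)$ for each $\sigma\in\Sigma$ and $x\in D_\sigma$. Loops and parallel edges are kept, and count as cycles. A nonempty set $Y\subseteq X$ is a {\bf core} if:
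\begin{itemize}
\item[(i)] it contains every alternative that appears in an observation; and
\item[(ii)] once the edges with both ends in $Y$ are deleted, the connected component of each $y\in Y$ is a tree containing no other point of $Y$.
\end{itemize}
The whole space is always a core, but there are often much smaller ones.

\begin{example}\label{ex:core}
Under stationarity, every finite data set has a finite core, for any set of prizes and any streams. Each edge joins a stream to its first proper tail. For the observed streams that are eventually periodic, take all their tails. Any other stream in their components reaches this set by a unique path of deletions. The components of the remaining observed streams are trees, since a cycle would give a periodic tail. In each of these, take the finite subtree spanned by the observed streams. \hfill$\blacksquare$
\end{example}

A preference on a subset $Y\subseteq X$ is {\bf admissible} if it agrees with the observations that lie in $Y$, and satisfies $x\succeq y\iff\sigma(x)\succeq\sigma(y)$ whenever $\sigma\in\Sigma$ and all four alternatives lie in $Y$.

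\subsection{A Finite Form of Strong Acyclicity}

The next theorem makes no assumption on $X$, $\M$ or the data.

\begin{theorem}\label{thm:main}
For any core $Y$, the following are equivalent:
\begin{itemize}
\item[(i)] The data are rationalizable.
\item[(ii)] Some preference on $Y$ is admissible.
\item[(iii)] There is no refutation inside $Y$.
\end{itemize}
If $Y$ has $n<\infty$ elements, these are also equivalent to each of:
\begin{itemize}
\item[(iv)] $\nil\notin\F^d$ for $d=\lfloor n\log n+2n\rfloor$.
\item[(v)] The data agree with a utility $U:X\to[0,1]$ such that $U(\sigma(x))=F_\sigma(U(x))$ for all $\sigma\in\Sigma$ and $x\in D_\sigma$, where each $F_\sigma$ is an increasing, piecewise linear bijection of $[0,1]$.
\end{itemize}
When $Y$ is finite and these conditions fail, there is a refutation inside $Y$ of depth at most $d$, width at most $2n$, and length at most $4n^n$.
\end{theorem}

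Together with Example \ref{ex:core}, this gives a finite test of stationarity for every finite data set. It also shows that such data have a stationary rationalization only if they have one of the recursive form $U(zx)=F_z(U(x))$. We do not claim that $U$ is continuous.

\subsection{Optimality}

The bounds on depth and width in Theorem \ref{thm:main}, and the exponent in the bound on length, are best possible up to constant factors.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for arbitrarily large $n$, there are a set $X$, a family $\M$ of total transformations, and non-rationalizable data with a core of size $n$, for which every refutation has length at least $n^{cn}$, depth at least $cn\log n$, and width at least $cn$.
\end{theorem}

Again the refutation may leave the core. Restricting the generators to the core gives the same bounds for partial transformations of a space with just $n$ alternatives.

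\section{Out-of-Sample Predictions}\label{sec:pred}

\cite{cc2024} also show that the comparisons common to all rationalizations are generated by collapses. The same number of rounds suffices to find them.

\begin{corollary}\label{cor:pred}
Suppose the data are rationalizable and $x,y$ lie in a core of size $n$. Let $d=\lfloor n\log n+2n\rfloor$. Every rationalization has $x\succeq y$ if and only if $\langle\{(y,x)\},S\rangle\in\F^d$ for some $S$. Every rationalization has $x\succ y$ if and only if $\langle\{(y,x)\},\varnothing\rangle\in\F^d$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

Whenever the data have a finite core, strong acyclicity is a finite condition, and we have determined the worst-case cost of testing it by collapses. Two limits of the results should be noted. Some families, such as the translations of $\mathbb Z^2$, have no finite cores, and for these Theorem \ref{thm:main} gives no numerical bound. Also, Theorem \ref{thm:stat} is sharp for each fixed number of prizes, but we do not know whether its factor $\log q$ is necessary.

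\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:sound}
Let $\succeq$ be complete and invariant, and agree with the data. It need not be transitive.
\begin{itemize}
\item[(a)] If it realizes a collapse of $Q_1$ and $Q_2$, then it realizes $Q_1$ or $Q_2$.
\item[(b)] If it realizes a forbidden subrelation, then every step of the underlying broken cycle lies in $\succeq$, and some step lies in $\succ$.
\end{itemize}
In particular, rationalizable data have no refutation.
\end{lemma}

\begin{proof}
In the notation of the collapse, either $x\succeq y$ or $y\succ x$. In the first case $\omega(x)\succeq\omega(y)$, and $Q_1$ is realized. In the second $\omega'(y)\succ\omega'(x)$, and $Q_2$ is realized. Part (b) follows from invariance and agreement with the data. Every relation realizes $\nil$, so given a refutation, (a) and (b) show that $\succeq$ is not transitive.
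\end{proof}

Each requirement in the definition of an admissible preference involves finitely many comparisons. By compactness, a set therefore carries an admissible preference if and only if all its finite subsets do. An admissible preference on $X$ is a rationalization.

\begin{lemma}\label{lem:extend}
In Theorem \ref{thm:main}, (ii) implies (i). If $Y$ is finite, (ii) implies (v).
\end{lemma}

\begin{proof}
Let $Y'\subseteq Y$ be finite, and represent an admissible preference on it by $U:Y'\to(0,1)$. For each $\sigma$, consider the assignment $U(x)\mapsto U(\sigma(x))$, over those $x$ with $x,\sigma(x)\in Y'$. By admissibility it is well defined and strictly increasing. Interpolate it linearly to a bijection $F_\sigma$ of $[0,1]$ fixing $0$ and $1$.

Let $X'$ be the union of the trees attached to the points of $Y'$ and the components of the graph that miss $Y$. Put $U=0$ on the latter. Extend $U$ outward along each tree, applying $F_\sigma$ when passing from $x$ to $\sigma(x)$, and $F_\sigma^{-1}$ in the other direction. Then $U(\sigma(x))=F_\sigma(U(x))$ on every edge within $X'$. Every observation within $X'$ lies in $Y'$, so $U$ represents an admissible preference on $X'$.

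Every finite subset of $X$ lies in some such $X'$, which gives (i). If $Y$ is finite, take $Y'=Y$, so that $X'=X$.
\end{proof}

Given $Y=\{y_1,\ldots,y_n\}$, let $Y_i=\{y_1,\ldots,y_i\}$. A {\bf first failure} is an inadmissible preference on some $Y_i$ whose restriction to $Y_{i-1}$ is admissible.

\begin{lemma}\label{lem:search}
Suppose $Y$ carries no admissible preference, and there are $L$ first failures. Then there is a refutation inside $Y$ of depth at most $\log L+2n$, width at most $2n$, and length at most $4L$.
\end{lemma}

\begin{proof}
We build a decision tree. Its questions are pairs $(x,y)$, with possible answers `$x\succeq y$' and `$y\succ x$'. At each node, some of the answers received so far are \emph{retained}.\medskip

\noindent{\bf Sorting.} Suppose an admissible preference on $Y_i$ has been determined, with $r$ indifference classes. There are $2r+1$ places for $y_{i+1}$, in a natural order. Consecutive places are separated by a question comparing $y_{i+1}$ with a representative of a class. Give a preference the weight equal to the number of first failures that extend or equal it. The weights $w_1,\ldots,w_{2r+1}$ of the places are positive, and sum to the current weight $w$. By \cite{gm1959}, there is a binary search tree on these ordered places that reaches place $j$ in at most $\log(w/w_j)+2$ questions.

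Use this tree, retaining only the best upper bound and the best lower bound found for $y_{i+1}$, along with the answers retained from earlier insertions. Stop upon reaching a first failure $\succeq$. The logarithms telescope, so at most $\log L+2(n-1)$ questions are asked, and at most $2(n-1)$ answers are retained. By induction, whenever $x\succeq y$ there is a possibly empty chain of retained answers from $x$ to $y$, and it contains a strict answer if $x\succ y$.\medskip

\noindent{\bf Closing a cycle.} Since $\succeq$ is inadmissible, there are $x,y$ for which one of the following holds, with $\sigma\in\Sigma$:
\[
\begin{array}{ll}
y\succ x\ \text{ and }\ x\succsim^Ry;\qquad & y\succ x\ \text{ and }\ \sigma(x)\succeq\sigma(y);\\
x\succeq y\ \text{ and }\ y\succ^Rx; & x\succeq y\ \text{ and }\ \sigma(y)\succ\sigma(x).
\end{array}
\]
Ask $(x,y)$ and retain the answer. If the answer disagrees with $\succeq$, it closes a cycle with a retained chain. If it agrees, then either it closes a cycle with the observation, or its image under $\sigma$ closes a cycle with a retained chain. In every case the cycle has a strict step.

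Say that a set of answers \emph{covers} $\langle W,S\rangle$ if every pair in $W$ is one of the answers, and every pair in $S$ is a strict answer. We have shown that at each leaf the retained answers cover a forbidden subrelation.\medskip

\noindent{\bf Collapsing.} Working toward the root, we attach to each node a restriction covered by its retained answers $H$. Let the node ask $(x,y)$, and let $Q_1$ and $Q_2$ be attached to its children for the answers $x\succeq y$ and $y\succ x$. If $H$ covers one of them, attach that one. Otherwise $(x,y)\in W_1\setminus S_1$ and $(y,x)\in W_2$, and $H$ covers their collapse along these pairs. The root has no retained answers, so it receives $\nil$. The tree has $2L$ leaves, and the three bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sound} shows that (i) implies (iii) and (iv). Lemma \ref{lem:extend} shows that (ii) implies (i) and, for finite $Y$, (v). Clearly (v) implies (i).

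If (ii) fails, it fails on a finite subset of $Y$, and Lemma \ref{lem:search} shows that (iii) fails. Suppose also that $|Y|=n$. Each first failure extends to a preference on $Y$, and distinct first failures have no common extension. Hence $L\le n^n$. Lemma \ref{lem:search} now gives the stated bounds, and (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pred}]
By Lemma \ref{lem:sound}, no rationalization realizes a member of $\F^d$. This gives both `if' statements. Conversely, suppose every rationalization has $x\succeq y$. By Theorem \ref{thm:main}, no preference on the core is admissible once $y\succ x$ is added to the data. Run the proof of Lemma \ref{lem:search} for the enlarged data, treating the added comparison as an answer retained from the start. The root receives a member of $\F^d$ covered by this answer. It is not $\nil$, since the original data are rationalizable. For the second statement, add $y\succeq x$ instead.
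\end{proof}

\section{Preliminaries for the Lower Bounds}\label{app:prelim}

We use two published results.

\begin{itemize}
\item[(P.1)] (\citealt{by2013}; see also \citealt{dsw2016}, Theorem 1.) There are constants $\Delta_0$ and $\varepsilon_0>0$ such that, for infinitely many $\nu$, there are $\Delta_0$ strictly increasing partial maps of $\{1,\ldots,\nu\}$ to itself with the following property. The images of any set $I$ with $|I|\le\nu/2$ together contain at least $(1+\varepsilon_0)|I|$ points.
\item[(P.2)] (\citealt{bsw2001}.) Suppose every resolution refutation of an unsatisfiable 3-CNF formula in $m$ variables contains a clause with at least $w\ge3$ literals. Then every resolution refutation of it has $\exp(\Omega((w-3)^2/m))$ clauses.
\end{itemize}

Add the identity to the maps in (P.1), and let $\Delta=\Delta_0+1$, $N=2\nu$ and $V=\{1,\ldots,N\}$. Adding $\nu$ to the values of these maps gives strictly increasing partial maps $\varphi_1,\ldots,\varphi_\Delta$ from the lower half of $V$ to the upper half. Let $G=(V,E)$ have the edges $\{v,\varphi_k(v)\}$. We shrink domains so that each edge comes from just one $k$, and call the edges from $\varphi_k$ the $k$th matching. Throughout, $N$ is large, and implied constants do not depend on it.

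By (P.1), $G$ is connected. Moreover, for some constant $\varepsilon>0$,
\begin{equation}\label{eq:cut}
N/3\le|V'|\le2N/3\quad\Longrightarrow\quad\text{at least $\varepsilon N$ edges leave }V'.
\end{equation}
Indeed, suppose $u$ edges leave $V'$. At most $u$ indices $i\le\nu$ are \emph{split}, in that exactly one of $i$ and $\nu+i$ lies in $V'$. The other indices have both copies inside or both outside. The smaller $I$ of these two classes has $\nu/3-u/2\le|I|\le\nu/2$. Each image of $I$ outside $I$ is split, or gives an edge leaving $V'$. Hence $2u\ge\varepsilon_0(\nu/3-u/2)$, which proves \eqref{eq:cut}.\medskip

An {\bf assignment} is a vector $\alpha\in\{0,1\}^E$. The {\bf parity condition} at $v$ asks that the sum of $\alpha$ over the edges at $v$ be odd if $v=1$, and even otherwise. Summing over $v$ shows that these conditions cannot all hold. Call $\alpha$ {\bf $v$-critical} if it violates only the condition at $v$. The indicator of a path from $1$ to $v$ is $v$-critical. For $\A\subseteq\{0,1\}^E$, let $\kappa(\A)$ be the set of $v$ such that $\A$ contains a $v$-critical assignment. Say that $\A$ {\bf depends on} an edge if changing that coordinate alone takes some assignment out of $\A$. The next lemma is the usual width argument for parity formulas.

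\begin{lemma}\label{lem:parity}
Consider a finite list of subsets of $\{0,1\}^E$ that ends with $\{0,1\}^E$. Suppose each entry $\A$ either has $|\kappa(\A)|\le2$ or lies in the union of two earlier entries. Then some entry depends on at least $\varepsilon N$ edges.
\end{lemma}

\begin{proof}
The first entry $\A$ with $|\kappa(\A)|\ge N/3$ has $|\kappa(\A)|<2N/3$. Let an edge join $v\in\kappa(\A)$ to $v'\notin\kappa(\A)$. Changing this coordinate of a $v$-critical member of $\A$ gives a $v'$-critical assignment, which is not in $\A$. Now apply \eqref{eq:cut}.
\end{proof}

A {\bf tournament} is a complete and antisymmetric relation. The tournaments below come with a partition of $X$ into linearly ordered {\bf cells}, and rank alternatives in different cells according to that order. Any cycle of such a tournament lies in a single cell.

\section{Proof of Theorem \ref{thm:stat}}

\subsection{The Upper Bound}

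Let $Y$ be the set of $n$ tails, which is a core by Example \ref{ex:core}. The case $n=1$ follows from Theorem \ref{thm:main}, so let $n\ge2$. Suppose the graph on $Y$ has $k$ components. Enumerate $Y$ so that each $Y_i$ meets each component in a connected or empty set.

Describe an admissible preference on $Y_i$ by the ranks $r:Y_i\to\{1,\ldots,n\}$ of its indifference classes, and record the two sets
\[
\{(z,r(x)):x,zx\in Y_i\}\qquad\text{and}\qquad\{(z,r(zx)):x,zx\in Y_i\}.
\]
Each is a subset of $Z\times\{1,\ldots,n\}$ with at most $n$ elements, so there are at most $(3q)^n$ possibilities for each. For fixed $z$, the map $r(x)\mapsto r(zx)$ is the unique increasing bijection between their $z$-sections. The two sets and one value of $r$ in each component therefore determine $r$. A preference on $Y_i$, $i<n$, has fewer than $2n$ extensions to $Y_{i+1}$. Hence the number of first failures satisfies
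\[
L\le 2n^2(3q)^{2n}n^k .
\]

Each component contains a periodic stream. If its least period is $h$, the component has at least $h$ elements, and at most $q^h$ components have this period. Separating the periods up to $\frac12\log_qn$ from the longer ones gives $k\le2\sqrt n+2n/\log_qn$. Thus $\log L=O(n\log q)$. Part (i) follows from Theorem \ref{thm:main} and Lemmas \ref{lem:sound} and \ref{lem:search}.

\subsection{Encoding Formulas in Streams}

Consider a 3-CNF formula $\Psi$ in variables $t_1,\ldots,t_m$, all of which occur, with three distinct variables in each clause. Call it {\bf symmetric} if negating the three literals of a clause always gives another clause. Such a pair of clauses says that the three literals are \emph{not all equal}. Say that $\Psi$ has {\bf $K$ layers} if, for some ordering of the clauses, the pairs $(i,C)$ with $t_i$ occurring in $C$ are partitioned into the graphs of $K$ strictly increasing partial maps $\psi_1,\ldots,\psi_K$.

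\begin{lemma}\label{lem:encode}
From a symmetric formula $\Psi$ with $m$ variables and $K$ layers, one can construct in polynomial time a data set on streams of $0$s and $1$s ending in zeros, with between $m$ and $(8+2K^2)m$ tails, such that:
\begin{itemize}
\item[(a)] the data are rationalizable if and only if $\Psi$ is satisfiable;
\item[(b)] any refutation of the data gives a resolution refutation of $\Psi$ of no greater length or width.
\end{itemize}
\end{lemma}

\begin{proof}
Name two of the prizes $0$ and $1$. The \emph{horizon} of a stream ending in zeros is the date of its last nonzero prize, or zero if there is none. Let $\ell=\lceil\log m\rceil+1$, and take binary streams $u_1<\cdots<u_m$ of horizon $\ell$, in lexicographic order. For a literal $\lambda$, let $(\lambda^+,\lambda^-)$ be $(1u_i,0u_i)$ if $\lambda=t_i$, and $(0u_i,1u_i)$ if $\lambda=\neg t_i$. Let $b_k$ be the word $0^{K-k}10^{k-1}$.

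For each clause $C=\lambda_1\vee\lambda_2\vee\lambda_3$, whose literals occur in layers $k_1,k_2,k_3$, include the observations
\begin{equation}\label{eq:obs}
b_{k_r}\lambda_r^+\;\succ^R\;b_{k_{r+1}}\lambda_{r+1}^-\qquad(r\bmod3).
\end{equation}
The $u_i$ are among the tails. There are at most $8m$ tails of horizon at most $\ell+1$, and at most $2K^2m$ others.

If a rationalization had $\lambda_r^-\succeq\lambda_r^+$ for all three $r$, then stationarity and \eqref{eq:obs} would give a cycle. So any rationalization yields a satisfying assignment, in which $t_i$ is true when $1u_i\succ0u_i$.\medskip

\noindent{\bf Tournaments.} Let $H(C)$ consist of the six streams in \eqref{eq:obs}, and let $J_r$ be the pair in the $r$th observation. Given a truth assignment $\beta$, orient each $J_r$ as observed. Put both members of $J_r$ above both members of $J_{r-1}$ if $\lambda_r$ is true, and below them otherwise. This tournament on $H(C)$ is transitive unless the three literals are all equal.

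We extend these to an invariant tournament $\succeq_\beta$ on $X$. Its cells and their order will not depend on $\beta$. Rank the streams that do not end in zeros lexicographically, as singleton cells, above all other streams. Among the others, a longer horizon is better. It remains to treat each set $X_h$ of streams of horizon $h$.

Order $X_1$ lexicographically, with singleton cells. For $h\ge1$, the set $X_{h+1}$ is the disjoint union of the copies $zX_h$, and each copy inherits its cells and tournament from $X_h$. Invariance holds however different copies are compared. By default, we stack the copies in the order of the prizes. At horizons $\ell+1,\ldots,\ell+1+K$ we instead merge $0X_h$ and $1X_h$ as follows, and stack any other copies on top.

At horizon $\ell+1$, the cells are the pairs $\{0u,1u\}$, in the order of $u$. Put $1u$ above $0u$, unless $u=u_i$ and $t_i$ is false. For $0\le k\le K$, let
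\[
H_k(C)=\{x:0^{K-k}x\in H(C)\}.
\]
This set accounts for the occurrences in $C$ from layers $1,\ldots,k$. We maintain two properties at horizon $\ell+1+k$. First, the pairs $0^k\{0u_i,1u_i\}$ are cells, in the order of $i$. Second, the nonempty sets $H_k(C)$ are cells, in the order of the clauses, each oriented as the corresponding part of $H(C)$. Both hold for $k=0$.

For $k\ge1$, the set $H_k(C)$ consists of $0H_{k-1}(C)$, together with $10^{k-1}\{0u_i,1u_i\}$ if $\psi_k(i)=C$. In each of the two copies being merged, these pieces are cells and appear in the order of the clauses. This holds by induction and because $\psi_k$ is increasing. We can therefore interleave the two chains of cells, fusing only pieces that belong to the same clause, so that the sets $H_k(C)$ are in order. Orient each as in $H(C)$, which agrees with the orientation its pieces have inherited. The first property is inherited from the copy with prefix $0$.

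Since $H_K(C)=H(C)$, the tournament $\succeq_\beta$ agrees with the data. Every comparison is either independent of $\beta$ or given by a single literal. Every cell with more than two elements is a copy of a subset of some $H(C)$. If $\beta$ satisfies $\Psi$, then by symmetry no clause has all its literals equal, so $\succeq_\beta$ is a preference. This proves (a).\medskip

\noindent{\bf Translating a refutation.} For a restriction $Q=\langle W,S\rangle$, consider the set of $\beta$ for which $\succeq_\beta$ realizes $Q$. If it is empty, discard $Q$. Otherwise it is a subcube, namely the set of assignments falsifying a clause $\mathrm{cl}(Q)$ with at most $|W|$ literals. The clause of $\nil$ is empty.

Suppose $Q$ is a forbidden subrelation. By Lemma \ref{lem:sound}(b), its broken cycle lies in one cell, which is a copy of a subset of some $H(C)$, and the literals of $C$ are all equal throughout the subcube. A subcube is connected under changes of one coordinate, so their common value is constant. Thus $\mathrm{cl}(Q)$ contains $C$ or the clause with the opposite literals, and both belong to $\Psi$.

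Suppose $Q$ is a collapse. By Lemma \ref{lem:sound}(a), its subcube is covered by those of its parents. Either one of them covers it, or they cut it into complementary halves. So $\mathrm{cl}(Q)$ contains the clause of a parent or a resolvent of the two. Going down the list, we can therefore replace each clause by a subclause that belongs to $\Psi$, repeats an earlier one, or is a resolvent of earlier ones. This proves (b).
\end{proof}

\subsection{The Lower Bounds}

Write $\mathrm{NAE}$ for `not all equal.' With a fresh variable $t$, the condition $\mathrm{NAE}(\lambda_1,\ldots,\lambda_r)$ holds exactly when $t$ can be chosen to satisfy
\begin{align*}
&\mathrm{NAE}(\lambda_1,\lambda_2,t)\wedge\mathrm{NAE}(\neg t,\lambda_3,\ldots,\lambda_r)&&\text{if }r>3,\\
&\mathrm{NAE}(\lambda_1,\lambda_2,t)\wedge\mathrm{NAE}(\lambda_1,\lambda_2,\neg t)&&\text{if }r=2.
\end{align*}
So any conjunction of NAE conditions can be expressed by a symmetric formula with auxiliary variables.\medskip

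\noindent{\bf Part (iii).} Not-all-equal satisfiability is NP-complete (\citealt{schaefer1978}). Giving each occurrence its own layer and applying Lemma \ref{lem:encode}(a) proves NP-hardness. The tails can be listed and tested for equality in polynomial time. By Theorem \ref{thm:main}, an admissible preference on them is a certificate of rationalizability, so the problem is in NP.\medskip

\noindent{\bf Part (ii).} Give each edge $e$ of $G$ two variables $t_e,t'_e$, and impose the parity conditions on the sums $t_e+t'_e$ modulo $2$. The condition at $v$ is unchanged when all its variables are negated, so it is a conjunction of NAE conditions. Express it by a symmetric formula $\Psi_v$ of bounded size with its own auxiliary variables. The conjunction $\Psi$ of these formulas is unsatisfiable, and has $m=\Theta(N)$ variables.

Assign $t_e$ and $t'_e$ to the lower end of $e$, and assign the clauses and auxiliary variables of $\Psi_v$ to $v$. Number the variables and the clauses at each vertex, and order each kind first by vertex and then by number. Classify an occurrence by the number of its variable, the number of its clause, and the map among $\mathrm{id},\varphi_1,\ldots,\varphi_\Delta$ that takes the variable's vertex to the clause's. Each class is the graph of a strictly increasing partial map. Thus $K=O(1)$, and Lemma \ref{lem:encode} gives non-rationalizable data with $n=\Theta(N)$ tails.

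Given $\alpha\in\{0,1\}^E$, set $t_e=\alpha_e$ and $t'_e=0$. Set the auxiliary variables of $v$ as a function of $\alpha$ on the edges at $v$, so that $\Psi_v$ holds whenever the parity condition at $v$ does. Associate with each clause of a resolution refutation the set of $\alpha$ that falsify it. For a clause of $\Psi_v$, this set has $\kappa\subseteq\{v\}$. So Lemma \ref{lem:parity} applies. As each variable depends on at most $\Delta$ edges, some clause has at least $\varepsilon N/\Delta$ literals. By (P.2), every resolution refutation of $\Psi$ has length $2^{\Omega(N)}$. Lemma \ref{lem:encode}(b) transfers both bounds to refutations of the data, and the bound on depth follows. \qed

\section{Proof of Theorem \ref{thm:lower}}

We arrange for the parity conditions to be carried by $N$ tokens, which can be matched to the vertices of $G$ in any of $N!$ ways. For each matching, a refutation must contain a restriction that locates a constant fraction of the tokens. We then show that one restriction can serve only an $N^{-\Omega(N)}$ fraction of the matchings, once some auxiliary signs are also chosen at random.

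\subsection{A Placement Problem}

A \emph{state} of $v\in V$ gives values to the edges at $v$ that satisfy its parity condition. Record it as a vector in $\{0,1\}^\Delta$, with a zero for each matching that misses $v$. Encode the $2^\Delta$ vectors by distinct powers of two, all less than a constant integer $b$. A \emph{position} is a pair $(v,a)$, where $a$ is the code of a state of $v$. Number the positions $1,\ldots,P$ lexicographically, so that $P=\Theta(N)$.

A \emph{rule} is a pair $j=(\varphi,\delta)$ of one of two kinds:
\begin{itemize}
\item an \emph{identity rule} $(\mathrm{id},\delta)$, with $\delta$ an integer and $|\delta|<b$;
\item an \emph{edge rule} $(\varphi_k,a-a')$, where $a,a'$ encode vectors that differ in entry $k$.
\end{itemize}
There are $O(1)$ rules. The position $(v,a)$ \emph{clashes} with $(v',a')$ under $(\varphi,\delta)$ if $v'=\varphi(v)$ and $a-a'=\delta$. A nonzero difference of two powers of two determines both. Hence two positions clash, in some order and under some rule, exactly when they are at the same vertex, or are at the ends of an edge and disagree about its value. Since the parity conditions are inconsistent, \emph{in every placement of $N$ tokens in positions, two distinct tokens clash}.

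For each rule $j=(\varphi,\delta)$, choose strictly increasing $\rho,\rho':V\to\mathbb Z$ such that $\rho(v)=\rho'(v')$ exactly when $v'=\varphi(v)$. This is possible because $\varphi$ is strictly increasing. Put
\[
f(v,a)=10b\,\rho(v)+a,\qquad g(v,a)=10b\,\rho'(v)+a+\delta ,
\]
suppressing the dependence on $j$. Both functions are strictly increasing on $\{1,\ldots,P\}$, and $f(s)=g(s')$ exactly when $s$ clashes with $s'$ under $j$. Extend them to $0$ and $P+1$ using four distinct values, respectively below and above all the existing ones.

\subsection{The Data}

Let $Y_0$ consist of $N$ \emph{tokens} and of \emph{markers} $m_1,\ldots,m_{P+1}$. For each rule $j$, take four disjoint copies of $Y_0$. Write the copies of $y\in Y_0$ as $y_f^-,y_g^+,y_f^+,y_g^-$, and let
\[
A_j=\{y_f^-,\,y_g^+:y\in Y_0\},\qquad B_j=\{y_f^+,\,y_g^-:y\in Y_0\}.
\]
Let $Y$ be the disjoint union of $Y_0$ and all the $A_j$ and $B_j$. It has $n=\Theta(N)$ elements.

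For each copy of $Y_0$ there is a generator sending each $y\in Y_0$ to its counterpart in that copy. For each rule $j$ and ordered pair $(p,r)$ of distinct tokens, there is also a generator $\tau$ with
\[
\tau(p_f^-)=p_f^+,\qquad\tau(r_g^+)=r_g^- .
\]
Call $p_f^-$ and $r_g^+$ the \emph{$f$-anchor} and the \emph{$g$-anchor} of $\tau$. Every value of a generator not yet specified is a new point. That is, $X$ consists of $Y$ and the formal expressions $\sigma_k\cdots\sigma_1y$, for $y\in Y$ and generators $\sigma_1,\ldots,\sigma_k$ such that $\sigma_1(y)$ has not been specified above. The generators are total and injective, and the ranges of two distinct generators share at most one point. Let $\M$ be the family they generate.

The observations are $m_{P+1}\succ^Rp\succ^Rm_1$ for every token $p$, and, whenever $s$ clashes with $s'$ under $j$,
\[
(m_{s'})_g^+\succ^R(m_{s+1})_f^-\qquad\text{and}\qquad(m_s)_f^+\succ^R(m_{s'+1})_g^- .
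\]
By construction $Y$ is a core.

Suppose $\succeq$ were a rationalization. Place each token $p$ in a position $s$ with $m_{s+1}\succ p\succeq m_s$. Some distinct tokens $p,r$ have positions $s,s'$ that clash under a rule $j$. Invariance and the data give
\[
r_g^+\succeq(m_{s'})_g^+\succ(m_{s+1})_f^-\succ p_f^-,\qquad
p_f^+\succeq(m_s)_f^+\succ(m_{s'+1})_g^-\succ r_g^- .
\]
Applying $\tau$ to the ends of the first chain gives $r_g^-\succ p_f^+$, contradicting the second. So the data are not rationalizable.

\subsection{A Family of Invariant Tournaments}

\noindent{\bf Sheets.} Let $B_j^*$ be the union of $B_j$ and the sets $\tau(A_j)$, over the generators $\tau$ of rule $j$. The \emph{base sheets} are $Y_0$, the $A_j$ and the $B_j^*$. Each generator maps exactly one base sheet into a base sheet. Its image of any other sheet is declared a new sheet. The sheets partition $X$, and each is a copy of a base sheet.

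Order the sheets linearly so that every generator acts on them in a strictly increasing way. To do so, order the base sheets arbitrarily, and insert the others one at a time by increasing word length. Each new sheet $\sigma(T)$ is placed among the existing sheets containing images $\sigma(T')$ as $T$ is placed among the $T'$.\medskip

\noindent{\bf Slots and cells.} Fix a bijection $\pi$ from the tokens to $V$. Given $\alpha\in\{0,1\}^E$, let $s_p$ be the position at $\pi(p)$ whose state is given by $\alpha$. If $\alpha$ violates the parity condition there, use a fixed default state instead. We give each point of a base sheet a pair of integers, its \emph{slot} and its \emph{offset}. In $Y_0$, the marker $m_s$ gets $(s,0)$ and the token $p$ gets $(s_p,1)$. In $A_j$ and $B_j$, for $h\in\{f,g\}$, the pairs are:
\[
\begin{array}{c|cccc}
\text{point}&p_h^-&(m_{s+1})_h^-&(m_s)_h^+&p_h^+\\ \hline
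\text{slot}&h(s_p)&h(s)&h(s)&h(s_p)\\
\text{offset}&-2&-1&1&2
\end{array}
\]
Group the slots into cells: in $Y_0$ by vertex, and in $A_j$ and $B_j^*$ by the value of $\rho$ or $\rho'$. Each slot arising from the extra arguments $0$ and $P+1$ is a cell by itself. The cells are intervals of slots, and each is associated with at most two vertices.

Number the generators $\tau$ by distinct positive integers $i(\tau)$. For each $\tau$ of rule $j$ and each cell $I$ of $A_j$, fix a sign $\xi(\tau,I)\in\{\pm1\}$. If $z\in A_j$ lies in $I$ and is not an anchor of $\tau$, let
\[
\eta(\tau,z)=\begin{cases}
+1&\text{if $z$ is in the slot of the $f$-anchor of $\tau$,}\\
-1&\text{if not, but $z$ is in the slot of the $g$-anchor,}\\
\xi(\tau,I)&\text{otherwise.}
\end{cases}
\]
Give $\tau(z)$ the slot of $z$, and the offset of $z$ plus $10\,i(\tau)\,\eta(\tau,z)$.\medskip

\noindent{\bf The tournaments.} Distinct points of a base sheet have distinct pairs of slot and offset. Order them lexicographically, copy these orders to the other sheets, and concatenate the sheets. This gives a linear order $>_\alpha$ on $X$.

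By the table, the four copying generators of each rule are increasing on $Y_0$. A generator $\tau$ preserves slots on $A_j$. On a slot with no anchor, it shifts all offsets equally. On a slot with only its $f$-anchor, that anchor is the lowest point and goes to offset $2$, while the other points are shifted equally to offsets of at least $9$. The $g$-anchor is symmetric. So every generator is increasing for $>_\alpha$, except that $\tau$ may fail to be on a slot containing both its anchors. In that case the two tokens clash.

Define a tournament $\succeq_\alpha$ recursively. A pair of distinct points that is the image of a pair under a generator is oriented as its preimage. All other pairs follow $>_\alpha$. A pair has at most one such preimage, and chains of preimages are finite, so this is well defined and invariant. It differs from $>_\alpha$ only within slots of $B_j^*$ at which two distinct tokens clash, and within copies of these slots. It agrees with the data, as $>_\alpha$ does and no observed pair is an image.

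Distinct tokens sit at distinct vertices, so they can clash only across an edge, and only if $\alpha$ violates the parity condition at one of its ends. Thus, for fixed $(\pi,\xi)$:
\begin{itemize}
\item[($*$)] The partition of $X$ into cells and the order of the cells do not depend on $\alpha$. Within a cell, $\succeq_\alpha$ depends only on the edges at the cell's vertices, and it is transitive unless $\alpha$ violates the parity condition at one of those vertices.
\end{itemize}

\subsection{Counting Restrictions}

Fix $(\pi,\xi)$. Call a pair of alternatives \emph{variable} if its orientation depends on $\alpha$. A pair within one sheet is oriented as the corresponding pair in a base sheet, and from now on we identify the two. Say that $(\pi,\xi)$ {\bf selects} $Q=\langle W,S\rangle$ if some $\succeq_\alpha$ realizes $Q$, and $W$ contains variable pairs from at least $\varepsilon N/(2\Delta)$ different cells of base sheets.

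\begin{lemma}\label{lem:select}
In any refutation, each $(\pi,\xi)$ selects some entry.
\end{lemma}

\begin{proof}
Let $\A(Q)$ be the set of $\alpha$ for which $\succeq_\alpha$ realizes $Q$. If $Q$ is a forbidden subrelation and $\A(Q)\neq\varnothing$, then by Lemma \ref{lem:sound}(b) its broken cycle lies in one cell. That cell is intransitive for every $\alpha\in\A(Q)$, so $|\kappa(\A(Q))|\le2$ by ($*$). By Lemmas \ref{lem:sound}(a) and \ref{lem:parity}, some $\A(Q)$ depends on at least $\varepsilon N$ edges. Each of these edges affects a pair in $W$, and the pairs in one cell are affected by at most $2\Delta$ edges.
\end{proof}

\begin{lemma}\label{lem:rare}
There is a constant $\gamma>0$ such that, with $t=\lceil\gamma N\rceil$, the following holds. If $\pi$ and the signs $\xi$ are uniform and independent, then any fixed restriction is selected with probability at most $2\cdot16^n/t!$.
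\end{lemma}

\begin{proof}
Group the points of the base sheets into \emph{families}. Each point of $Y$ is a family by itself. For each $z\in A_j$, the points $\tau(z)\in B_j^*\setminus B_j$ form one further family. There are at most $2n$ families, and the members of a family always share a slot. Each family descends from a token or marker in $Y_0$, its \emph{owner}.

A \emph{coincidence} is the event that two given families with different owners, not both markers, lie in the same cell. It depends only on $\pi$. It determines the vertex of one of its tokens, either outright or from the vertex of the other. Therefore:
\begin{equation}\label{eq:coin}
\Pr\big(\text{$t$ given coincidences with no token in common all hold}\big)\le1/t!.
\end{equation}
To see this, pick one token from each coincidence and condition on the vertices of all other tokens. At most one of the $t!$ remaining arrangements works.\medskip

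Fix $Q=\langle W,S\rangle$. We first associate a coincidence with each variable pair in $W$. Such a pair lies in one cell. If its owners differ and are not both markers, it gives a coincidence directly, and we say it has \emph{type I}.

Otherwise it has \emph{type II}. Markers have fixed slots. Two descendants of one token that share a cell have the same letter $f$ or $g$, or belong to an identity rule, since no $\varphi_k$ has a fixed point. So the difference between the slots of the two points is the same for all $\pi$ and $\alpha$. As the pair is variable, this difference is zero. The points cannot both lie in $Y$, nor both in $\tau(A_j)$ for one $\tau$, since constant offsets would then fix their orientation.

Now consider any pair of this form: two points that always share a slot, not both in $Y$ and not both in one $\tau(A_j)$. Among its points outside $Y$, let $\tau(z)$ have the largest $i(\tau)$. It is the higher of the two points if $\eta(\tau,z)=+1$, and the lower otherwise. If $W$ contains such a pair, variable or not, we say that $Q$ \emph{prescribes} the corresponding value of $\eta(\tau,z)$. The prescriptions depend only on $Q$, and all of them hold whenever $Q$ is realized.

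For $z\in A_j$, form a bipartite graph $G_z$ without isolated vertices. It has one edge, joining the two anchors of $\tau$, for each $\tau$ such that $\eta(\tau,z)$ is prescribed. Let $e_z$ be its number of edges. Call an anchor \emph{heavy} if it meets more than $e_z/3$ edges. At most two anchors on each side are heavy.

For a variable pair of type II, the relevant $\eta(\tau,z)$ depends on $\alpha$. So some anchor of $\tau$, with an owner different from that of $z$, lies in the cell of $z$. In fact, every anchor in $G_z$ that lies in this cell has an owner different from that of $z$. This is clear if the owner of $z$ is a marker. If it is a token, the cell contains copies of two tokens, so $j$ is an edge rule. The other copy in $A_j$ of the owner of $z$ then lies in a different cell, and $z$ itself is not in $G_z$. Choose as \emph{witness} an anchor in $G_z$ that lies in the cell of $z$, taking a heavy one if possible. The point $z$ and its witness give a coincidence.\medskip

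Each token has descendants in only $O(1)$ cells of base sheets. Hence, for a small constant $\gamma$, whenever $Q$ is selected we can greedily choose $t$ variable pairs of one type, in different cells, whose coincidences have no token in common. We bound the probability of this for each type.\medskip

\noindent{\bf Case 1: type I.} Let the families of the chosen pairs be $(x_1,y_1),\ldots,(x_t,y_t)$. The set $W$ induces a fixed relation on families. We claim that the chosen pairs form the only perfect matching from $\{x_i\}$ to $\{y_i\}$ in this relation. Let $(x_i,y_{\theta(i)})$ be any such matching. Since $Q$ is realized, the cell of $x_i$ is weakly above that of $y_{\theta(i)}$, which is the cell of $x_{\theta(i)}$. This holds for all $i$ and the cells are distinct, so $\theta$ is the identity.

The chosen pairs are therefore determined by $Q$ and the two sets of families. There are at most $2^{2n}\cdot2^{2n}$ choices of these sets. By \eqref{eq:coin}, this case has probability at most $16^n/t!$.\medskip

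\noindent{\bf Case 2: type II.} There are at most $2^n$ choices for the set of $t$ points $z$, which lie in different cells. Each $z$ has at most $4$ possible heavy witnesses, and at most $2e_z$ others.

Fix these choices, and condition on a $\pi$ compatible with them. If the witness of $z$ is not heavy, then no heavy anchor lies in the cell $I$ of $z$. This cell contains at most one $f$-anchor and at most one $g$-anchor, so at least $e_z/3$ edges of $G_z$ have neither end in $I$. For the corresponding generators, $\eta(\tau,z)=\xi(\tau,I)$ for every $\alpha$. These signs take their prescribed values with probability at most $2^{-e_z/3}$, independently across different cells.

For all $e\geq0$ we have $4+2e\,2^{-e/3}<8$. Summing over witnesses and using \eqref{eq:coin}, this case has probability at most $2^n8^t/t!\le16^n/t!$.
\end{proof}

By Lemmas \ref{lem:select} and \ref{lem:rare}, every refutation has length at least $t!/(2\cdot16^n)$. Since $t=\Theta(n)$, this is $n^{\Omega(n)}$, and the depth is therefore $\Omega(n\log n)$. A selected restriction has at least $\varepsilon N/(2\Delta)=\Omega(n)$ pairs, which gives the bound on width. This proves Theorem \ref{thm:lower}. \qed

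\begin{thebibliography}{99}

\bibitem[Ben-Sasson and Wigderson(2001)]{bsw2001}
Ben-Sasson, E. and A. Wigderson (2001): ``Short proofs are narrow---resolution made simple,'' \emph{Journal of the ACM}, 48, 149--169.

\bibitem[Bourgain and Yehudayoff(2013)]{by2013}
Bourgain, J. and A. Yehudayoff (2013): ``Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders,'' \emph{Geometric and Functional Analysis}, 23, 1--41.

\bibitem[Caradonna and Chambers(2024)]{cc2024}
Caradonna, P. and C. P. Chambers (2024): ``Revealed invariant preference,'' arXiv:2408.04573.

\bibitem[Clay and Smith(2009)]{cs2009}
Clay, A. and L. H. Smith (2009): ``Corrigendum to `On ordering free groups','' \emph{Journal of Symbolic Computation}, 44, 1529--1532.

\bibitem[Colacito and Metcalfe(2019)]{cm2019}
Colacito, A. and G. Metcalfe (2019): ``Ordering groups and validity in lattice-ordered groups,'' \emph{Journal of Pure and Applied Algebra}, 223, 5163--5175.

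\bibitem[Dujmovi\'c et al.(2016)]{dsw2016}
Dujmovi\'c, V., A. Sidiropoulos, and D. R. Wood (2016): ``Layouts of expander graphs,'' \emph{Chicago Journal of Theoretical Computer Science}; arXiv:1501.05020.

\bibitem[Echenique(2014)]{echenique2014}
Echenique, F. (2014): ``Testing for separability is hard,'' arXiv:1401.4499.

\bibitem[Fredman(1976)]{fredman1976}
Fredman, M. L. (1976): ``How good is the information theory bound in sorting?'' \emph{Theoretical Computer Science}, 1, 355--361.

\bibitem[Galatos and Metcalfe(2016)]{gm2016}
Galatos, N. and G. Metcalfe (2016): ``Proof theory for lattice-ordered groups,'' \emph{Annals of Pure and Applied Logic}, 167, 707--724.

\bibitem[Gibney and Thankachan(2019)]{gt2019}
Gibney, D. and S. V. Thankachan (2019): ``On the hardness and inapproximability of recognizing Wheeler graphs,'' arXiv:1902.01960.

\bibitem[Gilbert and Moore(1959)]{gm1959}
Gilbert, E. N. and E. F. Moore (1959): ``Variable-length binary encodings,'' \emph{Bell System Technical Journal}, 38, 933--967.

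\bibitem[Haken(1985)]{haken1985}
Haken, A. (1985): ``The intractability of resolution,'' \emph{Theoretical Computer Science}, 39, 297--308.

\bibitem[Holland and McCleary(1979)]{hm1979}
Holland, W. C. and S. H. McCleary (1979): ``Solvability of the word problem in free lattice-ordered groups,'' \emph{Houston Journal of Mathematics}, 5, 99--105.

\bibitem[Koopmans(1960)]{koopmans1960}
Koopmans, T. C. (1960): ``Stationary ordinal utility and impatience,'' \emph{Econometrica}, 28, 287--309.

\bibitem[Richter(1966)]{richter1966}
Richter, M. K. (1966): ``Revealed preference theory,'' \emph{Econometrica}, 34, 635--645.

\bibitem[Schaefer(1978)]{schaefer1978}
Schaefer, T. J. (1978): ``The complexity of satisfiability problems,'' in \emph{Proceedings of the Tenth ACM Symposium on Theory of Computing}, 216--226.

\bibitem[Urquhart(1987)]{urquhart1987}
Urquhart, A. (1987): ``Hard examples for resolution,'' \emph{Journal of the ACM}, 34, 209--219.

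\end{thebibliography}

\end{document}
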